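\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{open}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Bip}{Bip}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hypertrees and sandpile groups beyond the plane]{Hypertrees and sandpile groups beyond the plane: the exact range of the canonical action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an, Lee and T\'othm\'er\'esz made the planar Bernardi action canonical by showing that the hypertrees of a plane bipartite graph represent a coset of a sandpile group. They asked for a common generalization of this result and the break divisor theorem of An, Baker, Kuperberg and Shokrieh, and for an algorithm that finds the representative.

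We answer both questions. For an arbitrary hypergraph with cyclically ordered hyperedges, the hypertrees represent a coset if and only if two explicit configurations are absent, and then the representative can be found in polynomial time. Going beyond hypertrees, we classify, for every Eulerian digraph, the systems of representatives whose width across each minimal cut is smaller than the number of arcs crossing it in one direction. Finally, the Bernardi and rotor-routing actions extend to all hypergraphs without the two configurations. If no hyperedge repeats a vertex, then each action is independent of its base point exactly in genus zero.
\end{abstract}

\maketitle

\section{Introduction}

The sandpile group of a ribbon graph acts simply transitively on its spanning trees by rotor-routing \cite{HLMPPW} and by the Bernardi action \cite{BW}. Each construction uses a base point. For loopless graphs, this choice is immaterial precisely when the ribbon structure is planar, by Chan, Church and Grochow \cite{CCG} and by Baker and Wang \cite{BW}.

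K\'alm\'an, Lee and T\'othm\'er\'esz \cite{KLT} explained the planar case through hypertrees. Each color class of a plane bipartite graph carries an Eulerian digraph. They proved that the hypertrees on that class represent a coset of its sandpile group \cite[Theorem 2.12]{KLT}, so the group acts on them by addition. This action involves no choices, and they identified the Bernardi and rotor-routing actions with it. The theorem of An, Baker, Kuperberg and Shokrieh on break divisors \cite{ABKS} is a representation theorem of the same shape for graphs, planar or not. Neither theorem contains the other, and \cite[Question 2.13]{KLT} asks for a common generalization. An efficient way to find the representing hypertree is requested in \cite[Remark 5.2]{KLT}.

Canonical actions in higher genus have since been obtained by changing the set that is acted on. Baker, Ding and Kim \cite{BDK} use quasi-trees, and T\'othm\'er\'esz \cite{T25} uses the compatible Eulerian tours of an Eulerian ribbon digraph. For undirected graphs, break divisors belong to a large family of systems of representatives that arise from compactified Jacobians; see Oda and Seshadri \cite{OS}, Pagani and Tommasi \cite{PT}, and Viviani \cite{Viv}. To our knowledge, none of this work decides when hypertrees represent a coset.

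Let $H$ be a connected bipartite graph with a violet class $V$ and an emerald class $E$. Let $\alpha$ be a cyclic order of the edges at each emerald node. Going around the emerald nodes gives an Eulerian digraph $D$ on $V$, and every Eulerian digraph arises in this way. We call $\alpha$ \emph{separating} if $H$ contains neither
\begin{itemize}
\item three internally disjoint paths between two emerald nodes that have the same cyclic order at both ends, nor
\item two cycles that share only one node, an emerald one, and whose edges alternate around it.
\end{itemize}
Our results are as follows.

\begin{enumerate}
\item The hypertrees on $V$ form a system of representatives of $\Pic^{|E|-1}(D)$ if and only if $\alpha$ is separating (Theorem \ref{thm:hyper}). This contains the representation theorems of \cite{ABKS} and \cite{KLT}, and determines exactly when the canonical action exists.
\item In that case the representing hypertree can be computed in polynomial time (also Theorem \ref{thm:hyper}).
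\item Hypertrees are pairwise inequivalent because they form a \emph{narrow} set (Definition \ref{def:narrow}). For every Eulerian digraph we classify all narrow systems of representatives, by a condition that involves only partitions into two or three parts (Theorem \ref{thm:narrow}). This extends Viviani's stability conditions to digraphs.
\item If $\alpha$ is separating, then any cyclic orders at the violet nodes give Bernardi and rotor-routing actions on the hypertrees on $E$. When $H$ has no parallel edges, each of them is independent of its base if and only if the resulting surface is a sphere (Theorem \ref{thm:genus}). This is the converse of the base independence proved in \cite{KLT}, and it extends the criteria of \cite{CCG,BW} to hypergraphs.
\end{enumerate}

\subsection{Our method}
The planar proof in \cite{KLT} counts hypertrees with the help of the regions, which we no longer have. We reach every linear equivalence class directly instead, by reversing directed cycles of $H$ and firing sets of vertices. For graphs these moves are the cycle and cocycle reversals of Gioan \cite{Gioan}, and orientations play a similar role in \cite{ABKS}. For larger hyperedges a set can be fired only after the orientation has been aligned along its boundary, and the separating property is what makes this possible. The converse comes from sorting arborescences by the number of arcs they take from each hyperedge. Narrow systems are handled by contracting one arc at a time. The genus criteria come from examining a shortest homologically nontrivial cycle.

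\subsection{Outline of the paper}
Section \ref{s:prelim} contains definitions and the results that we quote. Section \ref{s:hyper} treats hypertrees, Section \ref{s:narrow} treats narrow systems in general, and Section \ref{s:actions} treats the Bernardi and rotor-routing actions.

\section{Preliminaries}\label{s:prelim}

\subsection{Basic definitions}
Graphs and digraphs are finite and connected, and may have parallel edges. Digraphs may also have loops. For $x\in\Z^V$ and $S\subseteq V$ we put $x(S)=\sum_{v\in S}x(v)$, and $\one_S$ is the characteristic vector of $S$.

Let $D$ be an Eulerian digraph on $V$. For disjoint $S,T\subseteq V$, let $d(S,T)$ be the number of arcs from $S$ to $T$, and let $d(S)=d(S,V-S)=d(V-S,S)$. Adjacency, connectedness and components of vertex sets refer to the underlying undirected graph. A set $S$ is \emph{biconnected} if $S$ and $V-S$ are both nonempty and connected. An \emph{arborescence} rooted at $q$ is a spanning tree whose arcs point toward $q$.

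The Laplacian $L$ is given by $L\one_v=\sum_{v\to w}(\one_w-\one_v)$. For $z\in\Z^V$ we have
\begin{align}
(Lz)(S)&=\sum_{u\to w\text{ entering }S}z(u)-\sum_{u\to w\text{ leaving }S}z(u),\label{eq:cut}\\
\langle z,Lz\rangle&=-\frac12\sum_{u\to w}(z(u)-z(w))^2.\label{eq:energy}
\end{align}

\subsection{Sandpile groups and narrow sets}
Let $\Div^n(D)=\{x\in\Z^V:x(V)=n\}$. We write $x\sim y$ if $x-y\in L\Z^V$, and $\Pic^n(D)=\Div^n(D)/{\sim}$. The \emph{sandpile group} is $\Pic^0(D)$. Its order is the number of arborescences with any given root \cite{HLMPPW}.

If $B$ is a system of representatives of $\Pic^n(D)$, then $\Pic^0(D)$ acts simply transitively on $B$: we let $[y]\oplus f$ be the element of $B$ equivalent to $y+f$. As in \cite{KLT}, this is called the \emph{sandpile action}.

\begin{defn}\label{def:narrow}
A set $B\subseteq\Div^n(D)$ is \emph{narrow} if $|x(S)-y(S)|<d(S)$ for all $x,y\in B$ and all biconnected $S$.
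\end{defn}

\begin{lemma}\label{lem:max}
Let $z\in\Z^V$ be nonconstant with maximum $M$. Let $T$ be a component of $z^{-1}(M)$, let $O$ be a component of $V-T$, and let $S=V-O$. Then $S$ is biconnected and $(Lz)(S)\le-d(S)$. If equality holds, then $z(w)=M-1$ and $z(u)=M$ for every arc $w\to u$ entering $S$.

In particular, distinct elements of a narrow set are inequivalent.
\end{lemma}

\begin{proof}
Every component of $V-T$ is adjacent to $T$, so $S$ is connected. An arc between $S$ and $O$ has one end in $T$, and $z\le M-1$ at its other end. Now use \eqref{eq:cut}.
\end{proof}

\subsection{Hypertrees}
From now on $H$ is a bipartite graph with nonempty classes $V$ (violet) and $E$ (emerald) and edge set $X$. The violet end of $\eps\in X$ is denoted by $v(\eps)$, and $\Gamma(S)$ is the set of neighbors of $S$ in $H$.

A \emph{hypertree} on $V$ is a vector $(\deg_T(v)-1)_{v\in V}$, where $T$ is a spanning tree of $H$. We say that $T$ \emph{realizes} it. The set of these vectors is $B_V(H)$, and $B_E(H)$ is defined likewise. By \cite[Theorem 3.4]{Kalman}, a nonnegative $f\in\Z^V$ is a hypertree if and only if
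\begin{equation}\label{eq:hyper}
f(V)=|E|-1\quad\text{and}\quad f(S)\le|\Gamma(S)|-1\ \text{ for all }\emptyset\ne S\subseteq V.
\end{equation}
The same holds with the colors exchanged. Postnikov \cite{Post} proved that $|B_V(H)|=|B_E(H)|$.

\subsection{Separating cyclic orders}
We record cyclic orders at the emerald nodes as a permutation $\alpha$ of $X$. The digraph $D=D(H,\alpha)$ has vertex set $V$ and, for each $\eps\in X$, an arc from $v(\eps)$ to $v(\alpha\eps)$. We call it the arc $\eps$. The arcs belonging to one emerald node form a closed trail, so $D$ is Eulerian. These digraphs are also used in \cite{BDHOZ}, to study parking functions of hypergraphs.

The next lemma is essentially the uniqueness argument of \cite[Section 5]{KLT}.

\begin{lemma}\label{lem:narrow}
For every $\alpha$, the set $B_V(H)$ is narrow in $D$.
\end{lemma}

\begin{proof}
Let $S$ be biconnected. By \eqref{eq:hyper}, every hypertree satisfies
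\begin{equation}\label{eq:range}
|E|-|\Gamma(V-S)|\le f(S)\le|\Gamma(S)|-1.
\end{equation}
This interval contains $|\Gamma(S)\cap\Gamma(V-S)|$ integers. That is the number of trails which meet both $S$ and $V-S$, so it is at most $d(S)$.
\end{proof}

Let $C$ be an oriented cycle of $H$, possibly of length two. Suppose that it enters an emerald node along $a$ and leaves along $b$. The edges strictly between $a$ and $b$ in the cyclic order at that node are \emph{right} edges of $C$. Those strictly between $b$ and $a$ are \emph{left} edges. Let $H-C$ be obtained by deleting the nodes of $C$.

\begin{defn}\label{def:sep}
We say that $\alpha$ is \emph{separating} if, for every oriented cycle $C$, no path in $H-C$ joins the violet end of a right edge to the violet end of a left edge. A single node counts as a path.
\end{defn}

Such a path, together with $C$ and the two edges, is exactly one of the two configurations in the introduction. So the two definitions agree.

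\begin{example}
If $H$ is a plane graph with its counterclockwise orders, then $\alpha$ is separating by the Jordan curve theorem, and $D$ is the digraph $D_V$ of \cite{KLT}.

Let $H=\Bip G$ be obtained by subdividing each edge of a graph $G$ with an emerald node. Then there are no left or right edges at all, so $\alpha$ is separating. Here $D$ is the bidirected version of $G$, and $f\mapsto\deg_G-\one_V-f$ is a bijection from $B_V(H)$ to the break divisors \cite[Proposition 2.10]{KLT}.

The two cases can be mixed. In each region of a plane bipartite graph, choose up to three violet nodes on the boundary, and glue on an arbitrary $\Bip G$ along them. A forbidden configuration would meet each added part in paths that join distinct pairs of the chosen nodes. These paths could be redrawn in the region without crossings, which would put the configuration in the plane. Hence $\alpha$ is separating. Here both the hyperedges and the genus of $H$ can be arbitrarily large.
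\end{example}

\begin{lemma}\label{lem:sides}
Let $\alpha$ be separating, let $C$ be an oriented cycle of $H$, and let $O\subseteq V$ be connected in $D$ and disjoint from $C$. Then $O$ does not contain both the end of a left edge and the end of a right edge.
\end{lemma}

\begin{proof}
Otherwise take a shortest undirected path of $D$ within $O$ from an end of the first kind to an end of the second. Suppose that one of its arcs $\eps$ belongs to an emerald node of $C$. Then neither $\eps$ nor $\alpha\eps$ is an edge of $C$, so they lie on the same side, and the path can be shortened. Hence the path gives a walk in $H-C$, contrary to Definition \ref{def:sep}.
\end{proof}

\subsection{Jaeger trees}\label{ss:jaeger}
Suppose that cyclic orders $\sigma$ at the violet nodes are given as well, so that $H$ is a ribbon graph. The \emph{tour} of a subtree $T$ runs through all pairs consisting of a node of $T$ and an incident edge of $H$. From $(u,\eps)$, it moves to the other end of $\eps$ if $\eps\in T$ and stays at $u$ otherwise; it then passes to the edge following $\eps$ at that node. A \emph{base} is a pair at which tours start. A spanning tree is a \emph{Jaeger tree} if every edge outside it occurs in the tour first with its violet end.

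\begin{thm}[\cite{KT}; see {\cite[Theorem 2.15]{KLT}}]\label{thm:jaeger}
For any base, each hypertree on $V$ and each hypertree on $E$ is realized by exactly one Jaeger tree.
\end{thm}

The resulting bijection $\beta\colon B_E(H)\to B_V(H)$ is the \emph{Bernardi bijection}.

\section{Hypertrees as a system of representatives}\label{s:hyper}

The \emph{type} of an arborescence of $D$ is the vector in $\Z^E$ that counts its arcs in each of the closed trails.

\begin{thm}\label{thm:hyper}
For any $H$ and $\alpha$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha$ is separating.
\item[(b)] $B_V(H)$ is a system of representatives of $\Pic^{|E|-1}(D)$.
\item[(c)] For some, equivalently every, $q\in V$, taking types is a bijection from the arborescences rooted at $q$ to $B_E(H)$.
\end{enumerate}
When they hold, the hypertree equivalent to a given $x\in\Div^{|E|-1}(D)$ can be found in time polynomial in $|X|$ and the bit length of $x$.
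\end{thm}

In the plane, (c) is K\'alm\'an's bijection between arborescences and hypertrees \cite[Theorem 10.1]{Kalman}.

\subsection{Finding the representative}
An \emph{assignment} $p$ chooses an edge $p(k)$ at each $k\in E$. Put $\dv p=\sum_k\one_{v(p(k))}$. We orient the chosen edges from emerald to violet and all other edges from violet to emerald. Reversing a directed cycle gives another assignment with the same value of $\dv$.

Call $p$ \emph{rooted} at $w\in V$ if $w$ is reachable from every node. Then
\begin{equation}\label{eq:rooted}
B_V(H)=\{\dv p-\one_w: p\text{ is rooted at }w\}.
\end{equation}
Indeed, given a spanning tree, let $p(k)$ be the first edge of the tree path from $k$ to $w$. Conversely, if $p$ is rooted at $w$, then some spanning tree is directed toward $w$. It contains all chosen edges and realizes $\dv p-\one_w$.

\begin{lemma}\label{lem:fire}
Let $\alpha$ be separating, and suppose that $p$ is not rooted at $w$. In polynomial time one can find a nonempty $U\subseteq V-\{w\}$ and an assignment $p'$ with $\dv p'=\dv p+L\one_U$.
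\end{lemma}

\begin{proof}
Among the nodes that cannot reach $w$ there is a strong component $K$ with no outgoing edge. The set $Y=K\cap V$ is nonempty. Let $O$ be the component of $w$ in $D-Y$, and let $U=V-O$. Every arc between $O$ and $U$ has an end in $Y$. Call an edge $a$ an \emph{entrance} if $v(a)\in Y$ and $v(\alpha^{-1}a)\in O$. Thus entrances correspond to arcs entering $U$.

Suppose that an entrance $a$, with emerald end $k$, is not chosen. It points from $v(a)\in K$ to $k$, so it lies on a directed cycle $C$ inside $K$. As $C$ enters $k$ along $a$ and avoids $O$, the edge $\alpha^{-1}a$ is a left edge with an end in $O$. If $C$ left some emerald node along an entrance $a'$, then $\alpha^{-1}a'$ would be a right edge with an end in $O$. Lemma \ref{lem:sides} excludes this. So after reversing $C$, all previously chosen entrances are still chosen, and $a$ is chosen too. The reversal changes neither $K$ nor $\dv p$.

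After at most $|X|$ reversals, every entrance is chosen. In particular, an emerald node $k$ with neighbors in both $U$ and $O$ has exactly one entrance, namely $p(k)$. Its edges to $U$ therefore form an interval $p(k),\alpha p(k),\dots,\alpha^{-1}b_k$, and its trail contributes $\one_{v(b_k)}-\one_{v(p(k))}$ to $L\one_U$. The other trails contribute zero. Let $p'(k)=b_k$ for these nodes $k$, and let $p'=p$ elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}, {\rm(a)}$\Rightarrow${\rm(b)}, and of the algorithmic claim]
Let $f\in B_V(H)$ and $u,w\in V$. By \eqref{eq:rooted}, $f+\one_u=\dv p_0$ for some $p_0$. Apply Lemma \ref{lem:fire} as long as the assignment is not rooted at $w$. After $m$ steps we have $\dv p_m=\dv p_0+Lz$, where $z\ge0$, $z(w)=0$ and $z(V)\ge m$. Let $M=\max z$. Using \eqref{eq:energy} and the Cauchy--Schwarz inequality along a path from $w$ to a maximum of $z$, we get
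\[
\frac{M^2}{2|V|}\le-\langle z,Lz\rangle\le\langle z,\dv p_0\rangle\le M|E|.
\]
Hence $m\le|V|M\le2|V|^2|E|$. So the process stops, and \eqref{eq:rooted} yields a hypertree equivalent to $f+\one_u-\one_w$, together with a realizing tree.

Now let $x\in\Div^{|E|-1}(D)$, and let $f$ be the hypertree of any spanning tree. Solve $L\zeta=x-f$ over $\mathbb Q$. Then $x-f\sim L(\zeta-\lfloor\zeta\rfloor)$. This integer vector has $\ell^1$-norm at most $2|X|$, so it is a sum of at most $|X|$ vectors $\one_u-\one_w$. Adding them one at a time gives a hypertree equivalent to $x$. It is unique by Lemmas \ref{lem:max} and \ref{lem:narrow}.
\end{proof}

\subsection{Counting arborescences by type}
Let $L_k$ be the Laplacian of the trail of $k\in E$, and let $c_H(g)$ be the number of arborescences of type $g$ rooted at $q$. By the matrix-tree theorem, $\sum_gc_H(g)t^g$ is the principal cofactor of $-\sum_kt_kL_k$ at $q$. All rows and columns of this matrix sum to zero, so $c_H(g)$ does not depend on $q$. Subgraphs of $H$ inherit cyclic orders from $\alpha$.

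\begin{lemma}\label{lem:types}
We have $c_H(g)\ge1$ if and only if $g\in B_E(H)$. Moreover, $\max c_{H'}\le\max c_H$ for every connected subgraph $H'$ with at least one edge.
\end{lemma}

\begin{proof}
Suppose that $H-\eps$ is connected, and take $q=v(\eps)$ as the root. Passing from $H-\eps$ to $H$ adds the arc $\eps$ and moves the head of the arc $\alpha^{-1}\eps$ to $q$. Arborescences rooted at $q$ remain arborescences, so $c_{H-\eps}(g)\le c_H(g)$.

Attaching an emerald leaf only adds a loop to $D$. Attaching a violet leaf to $k$ subdivides an arc of the trail of $k$. Adding the outgoing arc of the new vertex is then a bijection on arborescences with a given old root, and it raises the type by $\one_k$.

Since $H$ can be built from $H'$ by attaching leaves and then adding edges, the second claim follows. Starting from a single edge, we also see that a spanning tree $T$ realizing $g$ has $c_T(g)=1$, so $c_H(g)\ge1$.

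Conversely, let $g$ be the type of an arborescence and let $\emptyset\ne K\subseteq E$. The arcs of the arborescence that belong to $K$ form a forest on $\Gamma(K)$, so $g(K)\le|\Gamma(K)|-1$. Also $g(E)=|V|-1$. Thus $g\in B_E(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}, {\rm(b)}$\Rightarrow${\rm(c)}$\Rightarrow${\rm(a)}]
By Lemma \ref{lem:types},
\[
|\Pic^0(D)|=\sum_{g\in B_E(H)}c_H(g)\ge|B_E(H)|=|B_V(H)|.
\]
Under (b) equality holds, which gives (c).

Suppose that (a) fails. Let $H'$ consist of a cycle $C$, a right edge, a left edge, and a path $P$ in $H-C$ between their violet ends. Let $q$ be an end of $P$. We construct two arborescences of the digraph of $H'$ rooted at $q$. At each violet node of $P-q$, both use the arc that leads toward $q$ along $P$. At each violet node of $C$, the first uses the arc of the edge along which $C$ leaves the node, and the second uses the arc of the edge along which $C$ enters it.

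The arcs of the first lead forward along $C$ until the right edge diverts them to $P$. The arcs of the second lead backward until the left edge does so. Hence both are arborescences. They are distinct, and both use exactly one arc of each emerald node of $C$, so they have the same type. By Lemma \ref{lem:types}, (c) fails.
\end{proof}

The commutative square of \cite[Theorem 4.1]{KLT} compares the sandpile actions on $B_V(H)$ and on $B_E(H)$. Either one may exist for a nonplanar $H$, but they cannot both exist.

\begin{cor}
Let $H$ be a ribbon graph. If the hypertrees on each color class represent a coset of the sandpile group of the digraph on that class, then the abstract graph $H$ is planar.
\end{cor}

\begin{proof}
By Theorem \ref{thm:hyper}, the two configurations are absent in both colors. Any branch node of a subdivided $K_5$ lies on two otherwise disjoint cycles that alternate around it, so $H$ contains no subdivided $K_5$.

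In a subdivided $K_{3,3}$, two branch nodes on opposite sides are joined by two systems of three internally disjoint paths whose pairings of end edges differ by a transposition. So these nodes have different colors, and the three branch nodes on one side all have the same color. Their cyclic orders would have to be pairwise opposite, which is impossible. Kuratowski's theorem completes the proof.
\end{proof}

\section{The classification of narrow systems of representatives}\label{s:narrow}

In this section $D$ is any Eulerian digraph, with no decomposition into trails, and $N$ is an integer.

\begin{defn}
A \emph{stability function} assigns an integer $\rho(S)$ to each biconnected set $S$ so that
\begin{enumerate}
\item[(S1)] $\rho(S)+\rho(V-S)=N+d(S)$;
\item[(S2)] $0\le\rho(S)+\rho(T)-\rho(S\cup T)-d(S,T)\le1$ whenever $S$ and $T$ are disjoint and $S$, $T$ and $S\cup T$ are biconnected.
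\end{enumerate}
We put $B(\rho)=\{x\in\Div^{N-1}(D):x(S)<\rho(S)\text{ for all biconnected }S\}$.
\end{defn}

By (S1), the inequalities for $S$ and $V-S$ together say that
\begin{equation}\label{eq:window}
\rho(S)-d(S)\le x(S)\le\rho(S)-1,
\end{equation}
so $B(\rho)$ is narrow. Note that (S2) is required for both orders of $S$ and $T$.

\begin{thm}\label{thm:narrow}
The map $\rho\mapsto B(\rho)$ is a bijection from the stability functions to the narrow systems of representatives of $\Pic^{N-1}(D)$.
\end{thm}

For a bidirected graph, $\rho-d$ is a general V-stability condition in the sense of Viviani \cite{Viv}. He proves that $B(\rho)$ is then a system of representatives and, building on \cite{PT}, a converse for fine compactified Jacobians. Our proof does not use these results.

Fix adjacent vertices $u\ne w$. Call a biconnected set \emph{neutral} if it contains both or neither of them, and call it a \emph{$u$-set} if it contains $u$ but not $w$. Define $w$-sets similarly. Let $D/uw$ be obtained by identifying $u$ with $w$. Its biconnected sets correspond to the neutral sets. Vectors are mapped to $D/uw$ by adding the coordinates at $u$ and $w$. If $z(u)=z(w)$, then the image of $Lz$ is the Laplacian of $D/uw$ applied to the function induced by $z$.

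\begin{lemma}\label{lem:worst}
Let $S$ be a $u$-set. Suppose that $y\in\Div^{N-1}(D)$ and $y'=y+L\one_S$ both satisfy \eqref{eq:window} for all neutral sets, where $\rho$ is a stability function. Then $h(T)=y(T)-\rho(T)$ attains its maximum over the $u$-sets at $T=S$.
\end{lemma}

\begin{proof}
Let $T$ be a $u$-set. Call the components of $S\cap T$ and of $T-S$ \emph{pieces}. The sets $(V-S)\cup(V-T)$ and $S\cup(V-T)$ are connected, the first through $w$ and the second through an arc between $u$ and $w$. It follows that every piece is biconnected. Let $A$ be the piece containing $u$. All other pieces are neutral. We show that $h(T)\le h(A)\le h(S)$.

Let $Z_1,\dots,Z_r$ be the components of $S-A$. Each is adjacent to both $A$ and $V-S$, because $S$ and $V-A$ are connected. Hence $Z_i$ is neutral and $P_i=A\cup Z_1\cup\dots\cup Z_i$ is biconnected. We have
\[
y(Z_i)+d(A,Z_i)-d(Z_i)=y'(Z_i)\ge\rho(Z_i)-d(Z_i).
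\]
Together with the lower bound in (S2), this gives
\[
y(Z_i)\ge\rho(Z_i)-d(P_{i-1},Z_i)\ge\rho(P_i)-\rho(P_{i-1}).
\]
Summing over $i$ gives $h(A)\le h(S)$.

Next, contract each piece, and also $V-T$, to a node. The resulting graph has no cut vertex, and $A$ is adjacent to $V-T$. It therefore has an $st$-numbering \cite{LEC}, that is, an ordering $A=Y_0,Y_1,\dots,Y_m,V-T$ in which every intermediate node has an earlier and a later neighbor. Each $Q_i=Y_0\cup\dots\cup Y_i$ is then biconnected. For $i\ge1$, put $c_i=d(Q_{i-1},Y_i)$ if $Y_i\subseteq T-S$, and $c_i=d(Y_i,Q_{i-1})$ if $Y_i\subseteq S$. The upper bound in (S2), in the appropriate order, gives
\[
\rho(Q_i)-\rho(Q_{i-1})\ge\rho(Y_i)-1-c_i.
\]
Two pieces of the same kind are not adjacent, so $\sum c_i=d(S\cap T,T-S)$.

On the other hand, $y(Y_i)\le\rho(Y_i)-1$ for all $i\ge1$. If $Y_i\subseteq T-S$, we even have $y(Y_i)+d(S,Y_i)=y'(Y_i)\le\rho(Y_i)-1$. Therefore
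\[
y(T)-y(A)\le\sum_{i=1}^m(\rho(Y_i)-1)-d(S,T-S)\le\rho(T)-\rho(A).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:suff}
If $\rho$ is a stability function, then every $x\in\Div^{N-1}(D)$ is equivalent to an element of $B(\rho)$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case of one vertex being trivial. Choose adjacent vertices $u\neq w$. The function $\rho$ restricts to a stability function on $D/uw$. For each $j\in\Z$, apply the induction hypothesis to the image of $x+jL\one_u$. We obtain $z_j\in\Z^V$ with $z_j(u)=j$ and $z_j(w)=0$ such that $y_j=x+Lz_j$ satisfies \eqref{eq:window} for all neutral sets.

Let $z=z_{j+1}-z_j$. Then $|(Lz)(S)|<d(S)$ for every neutral $S$. By Lemma \ref{lem:max}, each component of the set where $z$ is largest contains $u$ or $w$. The same holds for the set where $z$ is smallest. Since $z(u)=1$ and $z(w)=0$, we conclude that $z=\one_{S_j}$ for a $u$-set $S_j$.

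Put $\eta_j=y_j(S_j)-\rho(S_j)$. We have $y_j=y_{j+1}+L\one_{V-S_j}$, and (S1) gives
\[
y_{j+1}(V-S_j)-\rho(V-S_j)=-1-\eta_j.
\]
Apply Lemma \ref{lem:worst} as stated and also with $u$ and $w$ exchanged. If $\eta_j<0$, then $y_j(T)<\rho(T)$ for all $u$-sets $T$. If $\eta_j\ge0$, then $y_{j+1}(T)<\rho(T)$ for all $w$-sets $T$. So $y_j\in B(\rho)$ whenever $\eta_{j-1}\ge0>\eta_j$.

Suppose that $\eta_j\ge0$ for all $j\ge i$. Then for $m\ge1$ we have $y_{i+m}(S)\ge\rho(S)-d(S)$ for all $u$-sets $S$. With $z=z_{i+m}-z_i$, equation \eqref{eq:energy} gives
\[
-\frac{m^2}2\ge\langle z,Lz\rangle=\sum_{j=i}^{i+m-1}(y_{i+m}-y_i)(S_j)\ge-Km,
\]
where $K$ does not depend on $m$. This is false for large $m$. Symmetrically, we cannot have $\eta_j<0$ for all $j\le i$. Hence there is a $j$ with $\eta_{j-1}\ge0>\eta_j$.
\end{proof}

\begin{lemma}\label{lem:contract}
The image in $D/uw$ of a narrow system of representatives $B$ is again a narrow system of representatives.
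\end{lemma}

\begin{proof}
The image is clearly narrow, so we only need to show that it meets every class. We may assume that $w\to u$ is an arc. Let $x\in\Div^{N-1}(D)$. For $t\in\Z$ choose $z_t$ with $x+t(\one_u-\one_w)+Lz_t\in B$. It is unique up to a constant. It suffices to show that $\delta_t=z_t(u)-z_t(w)$ vanishes for some $t$.

Let $z=z_{t+1}-z_t$. If $z$ is not constant, take $S$ as in Lemma \ref{lem:max}. Narrowness gives $(\one_u-\one_w+Lz)(S)>-d(S)$. This forces $u\in S$, $w\notin S$ and $(Lz)(S)=-d(S)$, whence $z(u)-z(w)=1$. Thus $\delta_{t+1}-\delta_t\in\{0,1\}$.

Choose $n>0$ and $\zeta\in\Z^V$ with $n(\one_u-\one_w)=-L\zeta$. Then
\[
\delta_{t+n}-\delta_t=\zeta(u)-\zeta(w)=-\langle\zeta,L\zeta\rangle/n>0.
\]
So $\delta_t$ takes every integer value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:narrow}]
By Lemmas \ref{lem:max} and \ref{lem:suff}, each $B(\rho)$ is a narrow system of representatives.

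Let $B$ be any narrow system of representatives and let $S$ be biconnected. Contract $S$ and $V-S$ to single vertices. The resulting sandpile group has order $d(S)$, so by Lemma \ref{lem:contract},
\begin{equation}\label{eq:exact}
\{x(S):x\in B\}\text{ consists of exactly }d(S)\text{ consecutive integers.}
\end{equation}
With \eqref{eq:window}, this shows that $B(\rho)$ determines $\rho$. It also shows that the function $\rho(S)=1+\max_{x\in B}x(S)$ satisfies (S1). Then $B(\rho)$ is narrow and contains $B$, so it equals $B$. It remains to check (S2).

By Lemma \ref{lem:contract} we may assume that $V=\{1,2,3\}$, $S=\{1\}$ and $T=\{2\}$. Let $\kappa$ be the middle term in (S2), and suppose that $\kappa<0$. Define $x\in\Div^{N-1}(D)$ by $x(1)=\rho(1)$ and $x(2)=\rho(2)-d(1,2)$. Then
\[
x(1)=\rho(1),\qquad(x+L\one_1)(2)=\rho(2),\qquad(x+L\one_{\{1,2\}})(3)=\rho(3)-1-\kappa\ge\rho(3).
\]
Let $x+L(a,b,0)$ be the element of $B$ equivalent to $x$. Its $i$th coordinate is less than $\rho(i)$. By \eqref{eq:cut}, $Lz$ is nonnegative at any vertex where $z$ is smallest. The three relations therefore imply, in turn,
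\[
a>\min(b,0),\qquad b>\min(a-1,0),\qquad 0>\min(a-1,b-1).
\]
The first and third give $b\le0$. Then the first gives $a>b$ and the second gives $b\ge a$, a contradiction. So $\kappa\ge0$.

Finally, $-B$ is a narrow system of representatives in degree $1-N$, and its function is $1+d-\rho$. The lower bound just proved, applied to $-B$ and the pair $(T,S)$, reads $1-\kappa\ge0$.
\end{proof}

Comparing \eqref{eq:exact} with \eqref{eq:range} locates hypertrees in this classification.

\begin{cor}\label{cor:once}
If $\alpha$ is separating, then $\rho(S)=|\Gamma(S)|$ is a stability function on $D(H,\alpha)$ with $N=|E|$, and $B_V(H)=B(\rho)$. Each of the closed trails leaves a biconnected set at most once.
\end{cor}

Theorem \ref{thm:narrow} also produces systems of representatives for digraphs that Theorem \ref{thm:hyper} does not reach.

\begin{example}
For a directed cycle $K$ of length two or three, let $\rho_K(S)$ be $1$ if $S$ meets $K$ and $0$ otherwise. Counting only the arcs of $K$, condition (S1) holds with $N=1$. The middle term of (S2) is $1$ if $K$ runs from $S$ to $V-S-T$ to $T$ and back to $S$, and it is $0$ otherwise.

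Let $D$ be the union of a bidirected graph $G$ and a directed cycle $1234$ on four of its vertices. Then
\[
\rho=\rho_{123}+\rho_{134}-\rho_{13}+\sum_{uw\in E(G)}\rho_{uw}
\]
is a stability function. Indeed, the two triangles traverse $13$ in opposite directions, so at most one of them contributes to (S2).

Now let $G$ be $2$-linked, with $1,2,3,4$ at pairwise distance at least three. A closed trail through the arc $1\to2$ visits four distinct vertices, say $a,b,c,e$ in this order. Disjoint paths from $a$ to $c$ and from $b$ to $e$ extend to a partition into two connected sets, and the trail leaves each of them at least twice. By Corollary \ref{cor:once}, $D$ is not of the form $D(H,\alpha)$ for any separating $\alpha$.
\end{example}

By (S2), a stability function can exist only if $|d(S,T)-d(T,S)|\le1$ for all pairs $S,T$ as in (S2). We do not have a structural description of the digraphs that admit one.

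\begin{open}
Suppose that $D$ has a stability function. Can one add pairs of opposite arcs to $D$ so as to obtain $D(H,\alpha)$ with $\alpha$ separating?
\end{open}

\section{The Bernardi and rotor-routing actions}\label{s:actions}

Let $\alpha$ be separating, and let $\sigma$ be arbitrary cyclic orders at the violet nodes. Theorem \ref{thm:hyper} gives two families of simply transitive actions of $\Pic^0(D)$ on $B_E(H)$. For each base, the \emph{Bernardi action} is $[y]\cdot g=\beta^{-1}([y]\oplus\beta(g))$.

For the second family, note that $\sigma$ orders the outgoing arcs at each vertex of $D$. Regard the arcs of an arborescence rooted at $q$ as rotors, and place a chip at $v$. Repeatedly replace the rotor $\eps$ at the chip by $\sigma\eps$ and move the chip along the arc $\sigma\eps$, until it reaches $q$. The rotors then form an arborescence again. This is the effect of $[\one_v-\one_q]$ in the \emph{rotor-routing action}, which is simply transitive \cite{HLMPPW}. We transfer it to $B_E(H)$ by taking types, and write $A_q(g)$ for the arborescence with root $q$ and type $g$. In the plane, both families are the ones in \cite{KLT}.

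\begin{thm}\label{thm:genus}
Suppose that $H$ has no parallel edges and that $\alpha$ is separating. The following are equivalent.
\begin{enumerate}
\item[(a)] The ribbon graph $(H,\alpha,\sigma)$ has genus zero.
\item[(b)] The Bernardi action is independent of the base.
\item[(c)] The rotor-routing action is independent of the root.
\end{enumerate}
\end{thm}

Parallel edges must be excluded, since with one violet node the group is trivial in every genus. That (a) implies (b) and (c) is \cite[Corollary 4.3 and Theorem 6.2]{KLT}. We prove the converses. For the rest of the section, we assume that the genus is positive.

\subsection{A short nonbounding cycle}
Identify a closed walk in $H$ with the vector in $\Z^X$ that counts steps from violet to emerald positively and the opposite steps negatively. The faces correspond to the orbits $I$ of $\alpha\sigma$, and the boundary of a face is
\[
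\sum_{\eps\in I}(\one_{\sigma\eps}-\one_\eps)=\sum_{\eps\in I}(\one_{\alpha^{-1}\eps}-\one_\eps).
\]
A cycle \emph{bounds} if it is an integer combination of these vectors. As the genus is positive, some cycle does not bound.

Write a chordless oriented cycle as $C=v_1k_1v_2k_2\dots v_mk_m$, with edges $a_i=v_ik_i$ and $b_i=k_iv_{i+1}$, indices being taken modulo $m$. We define right and left edges at the violet nodes of $C$ as we did at the emerald ones, using $\sigma$. Let $\xi$ be the characteristic vector of the $a_i$ together with the right edges at violet nodes of $C$. Let $\omega$ be that of the $a_i$ together with the right edges at emerald nodes of $C$. Then
\begin{equation}\label{eq:C}
C=\xi-\xi\circ\sigma=\omega-\omega\circ\alpha^{-1}.
\end{equation}
Both $\xi$ and $\omega$ have inner product $-C(I)$ with the boundary of the face $I$. Hence $\lambda=\xi-\omega$ is orthogonal to every bounding cycle. It vanishes on the edges of $C$. On the other edges at violet nodes of $C$, it is $1$ on the right and $0$ on the left.

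\begin{lemma}\label{lem:cycle}
There is a chordless oriented cycle $C$ that does not bound and has one of the following properties.
\begin{enumerate}
\item[(i)] No emerald node outside $C$ is joined to $C$ by both a left and a right edge.
\item[(ii)] $m=2$, and every common neighbor of $v_1$ and $v_2$ outside $C$ is joined to $v_1$ by a left edge.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest nonbounding cycle $C$ is chordless. Suppose that $m\ge3$ and (i) fails. The two offending edges form two cycles with the two segments of $C$ between their ends. These have total length $2m+4<4m$, so one of them is shorter than $C$. Its inner product with $\lambda$ is $\pm1$, so it does not bound, a contradiction.

If $m=2$, order the common neighbors of $v_1$ and $v_2$ cyclically around $v_1$. Then $C$ is a sum of $4$-cycles through consecutive common neighbors. One of these does not bound, and with a suitable orientation it satisfies (ii).
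\end{proof}

We fix such a cycle $C$.

\subsection{The Bernardi action}

\begin{proof}[Proof that {\rm(b)} fails]
Let $\beta$ and $\beta'$ be the Bernardi bijections for the bases $(v_1,b_m)$ and $(k_m,\alpha b_m)$. Suppose that they define the same action. By transitivity, the class of $\beta(g)-\beta'(g)$ is then independent of $g$. A tree containing $b_m$ is a Jaeger tree for both bases or for neither, because the second base directly follows the first in its tour. There is a hypertree $g_0$ with $g_0(k_m)=\deg_H(k_m)-1$, and every tree realizing it contains $b_m$. Hence $\beta(g_0)=\beta'(g_0)$. Since equivalent hypertrees are equal, $\beta=\beta'$.

We grow Jaeger trees $T$ and $T'$ for the two bases, starting from the path $C-b_m$. From the first base, the tour runs along the right side of this path and then along the left side. From the second base, the two halves come in the opposite order. In both cases $b_m$ occurs first with $v_1$.

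First attach each violet neighbor of $k_1,\dots,k_m$ outside $C$, using the earliest of its edges to $C$. Since $\alpha$ is separating, these edges all lie on one side. So the choice is the same for both bases, and we label the node \emph{right} or \emph{left} accordingly.

Then take the remaining emerald nodes in an order in which each has a neighbor that has already been reached. Use the same order for both trees. In case (ii), begin with the nodes joined to $v_1$ by right edges. When $k$ is taken, call its edges to nodes already reached \emph{old}. Attach $k$ by the old edge that is latest in the current tour, and attach all unreached neighbors of $k$ to $k$.

Every unused edge occurs first with its violet end, and later additions do not change the relative order of earlier pairs. So $T$ and $T'$ are Jaeger trees. Their emerald degrees agree by construction. Since $\beta=\beta'$, their violet degrees agree too.

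We extend the labels along the construction. An old edge has the label of its violet end or, if that end is on $C$, the label of its side. An emerald node is \emph{right} if all its old edges are right, \emph{left} if all are left, and \emph{mixed} otherwise. The violet nodes attached to it receive its label. By induction, right and left nodes are attached in the same way in $T$ and $T'$, and hang from the corresponding side of the path. A mixed node always has an old edge in the second half of the tour. So it hangs from the left side in $T$ and from the right side in $T'$.

It follows that each violet node has the same number of mixed emerald nodes attached to it in $T$ and in $T'$. For a right node this number is zero, as we see in $T$. For a left node it is zero, as we see in $T'$.

Suppose that there is a mixed emerald node, and let $k$ be the first one. It must be attached to $C$ in both trees, by a left edge in $T$ and by a right edge in $T'$. In case (i) this is impossible. In case (ii), $k$ is attached to $v_1$ in $T$. Then some mixed node is attached to $v_1$ in $T'$, necessarily by a right edge. But all nodes joined to $v_1$ by right edges precede $k$, a contradiction.

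So there are no mixed nodes. Each component of $H-C$ is therefore joined to $C$ on one side only. Then $C$ is the sum of the boundaries of the faces on its right, contrary to its choice.
\end{proof}

\subsection{Rotor-routing}
Let $\partial\eps=\one_{v(\alpha\eps)}-\one_{v(\eps)}$. The sum of $\partial\eps$ over the edges at $v$ is $L\one_v$. Hence there is a linear map $\theta\colon\Z^X\to\Pic^0(D)$ with
\[
\theta(\sigma\eps)-\theta(\eps)=[\partial(\sigma\eps)]\qquad\text{for all }\eps\in X,
\]
where edges and sets of edges are identified with their characteristic vectors. A routing step changes the class of the chips and the value of $\theta$ on the rotors by the same amount; compare the linear equivalence of \cite{T18}. So if $[y]$ takes the arborescence $A$ to $A'$, then $\theta(A')=\theta(A)-[y]$. The condition $\theta(C)=0$ below plays the role of reversibility of cycles in \cite{CCG}.

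\begin{lemma}\label{lem:theta}
If the rotor-routing action is independent of the root, then $\theta(C)=0$.
\end{lemma}

\begin{proof}
By transitivity, $\theta(A_{v_1}(g))-\theta(A_{v_2}(g))$ is independent of $g$. Take $g_0$ with $g_0(k_1)=\deg_H(k_1)-1$. Then $A_{v_1}(g_0)$ contains all arcs of the trail of $k_1$ except $a_1$, so $A_{v_2}(g_0)=A_{v_1}(g_0)+a_1-b_1$. Thus the constant is $\theta(b_1)-\theta(a_1)$.

The arcs $a_i,\alpha a_i,\dots,\alpha^{-1}b_i$ lead from $v_i$ to $v_{i+1}$. Together they form a closed walk $W$, which we start at $v_1$. Likewise the arcs $b_i,\alpha b_i,\dots,\alpha^{-1}a_i$ form a closed walk $W'$, which we start at $v_2$. As $C$ is chordless, each walk leaves each $v_i$ exactly once. As $\alpha$ is separating, the walks have no common vertex outside $C$.

At every vertex of $W$ or $W'$ outside $C$, select the arc by which that walk leaves it for the last time. At every vertex on neither walk, select the first arc of a shortest directed path to one of them. Let $F$ be the set of selected arcs. The last exits of a walk form a tree directed toward its endpoint. Hence
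\[
A=F+a_2+\dots+a_m\quad\text{and}\quad A'=F+b_2+\dots+b_m
\]
are arborescences rooted at $v_1$ and $v_2$, respectively. They have the same type, so $\theta(A)-\theta(A')=\theta(b_1)-\theta(a_1)$. This says that $\theta(C)=0$.
\end{proof}

\begin{proof}[Proof that {\rm(c)} fails]
By Lemma \ref{lem:theta}, it suffices to show that $\theta(C)=[\sum_\eps\xi(\eps)\partial\eps]$ is nonzero. Suppose that it is zero. Then there is $z\in\Z^V$ such that $\varphi(\eps)=\xi(\eps)+z(v(\eps))$ is a circulation on $D$. Put
\[
\chi=\varphi\circ\sigma-\varphi\circ\alpha^{-1}=\varphi-\varphi\circ\alpha^{-1}-C.
\]
The first expression sums to zero at each violet node, and the second sums to zero at each emerald node.

At a vertex of $D$, the values of $\varphi$ on the outgoing arcs differ by at most one. The values on the incoming arcs are equally many and have the same sum. So their sum of squares is at least as large, with equality only if the two multisets coincide. Summing over all vertices forces equality everywhere. Hence $\chi$ has entries in $\{0,\pm1\}$ and is supported on edges whose violet end is on $C$.

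We have $\langle\lambda,\chi\rangle=\langle\varphi-\omega,\chi\rangle$ and $\langle\varphi-\omega,C\rangle=\langle\lambda,C\rangle=0$. Using \eqref{eq:C}, we obtain
\begin{align*}
\langle\lambda,\chi\rangle&=\langle\varphi-\omega,\varphi-\varphi\circ\alpha^{-1}\rangle
=\langle\varphi,\varphi\rangle-\langle\varphi-C,\varphi\circ\alpha^{-1}\rangle\\
&=\langle\varphi,\varphi\rangle-\langle\varphi\circ\sigma,\varphi\circ\alpha^{-1}\rangle=\tfrac12\langle\chi,\chi\rangle.
\end{align*}

In case (i) of Lemma \ref{lem:cycle}, $\lambda$ is constant on the edges from any one emerald node to $C$, so $\langle\lambda,\chi\rangle=0$. In case (ii), $\chi$ is supported on edges to common neighbors of $v_1$ and $v_2$. On these edges $\lambda$ is $0$ at $v_1$, and it is $0$ or $1$ at $v_2$. Exactly a quarter of the nonzero entries of $\chi$ are entries $+1$ at $v_2$, so $\langle\lambda,\chi\rangle\le\frac14\langle\chi,\chi\rangle$. In both cases we conclude that $\chi=0$.

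Therefore $\varphi\circ\sigma$ is constant on the orbits of $\alpha\sigma$. But then
\[
C=\varphi-\varphi\circ\sigma=\sum_{\eps\in X}\varphi(\sigma\eps)(\one_{\sigma\eps}-\one_\eps)
\]
bounds. This contradiction completes the proof of Theorem \ref{thm:genus}.
\end{proof}

\end{document}
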